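\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Mom}{\mathbb{M}^{(2)}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Xpi}{\cX^{(\pi)}}
\newcommand{\Yeps}{\cY^{(\varepsilon)}}
\newcommand{\Yd}{\cY^{(\varepsilon)\prime}}
\newcommand{\Bt}{\widetilde{\bbB}}
\newcommand{\HS}{\cL_2(\cH;H)}
\newcommand{\sU}{\mathsf{U}}
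\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[The threshold for the second moment equation]{The exact well-posedness threshold for the second moment equation of parabolic SPDEs with multiplicative L\'evy noise}
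\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The space-time variational problem for the second moment of a parabolic stochastic partial differential equation is studied for multiplicative L\'evy noise of the highest admissible order. The problem is well-posed and preserves positive semi-definiteness if and only if a certain spectral radius is less than one. This is also equivalent to solvability of the stochastic equation, and to its coercivity with respect to some equivalent inner product. The inf-sup constant is determined exactly. For scalar second order equations with bounded measurable coefficients, well-posedness alone is equivalent to stochastic parabolicity. In general, a counterexample shows that the deterministic problem can be well-posed although the stochastic equation has no solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

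The covariance of the solution to a linear stochastic partial differential equation can be computed without sampling, since it obeys a closed deterministic equation. For parabolic equations with additive Wiener noise, Lang, Larsson, and Schwab~\cite{LLS} wrote this equation as a well-posed space-time variational problem. Kirchner, Lang, and Larsson~\cite{KLL} extended the approach to
\begin{equation}\label{eq:spde}
 \rd X(t)+AX(t)\,\rd t=\bigl(G_1(X(t))+G_2\bigr)\,\rd L(t),\quad t\in\bbT:=[0,T],\qquad X(0)=X_0,
\end{equation}
where $L$ is a L\'evy process and $G_1$ is linear. Their problem has a projective tensor product as trial space and an injective one as test space. It is meaningful whenever $G_1$ is bounded on the form domain $V$ of $A$, and by \cite[Theorem~5.5]{KLL} it has at most one solution if
\begin{equation}\label{eq:small}
 g:=\|G_1\|_{\cL(V;\HS)}<1 .
\end{equation}
Existence is inherited there from the stochastic equation, under assumptions which include boundedness of $G_1$ on the state space $H$ and thus exclude gradient noise. Kirchner~\cite{Kir} then analyzed the scalar equation with sharp constants, and used semigroups on tensor product spaces to prove well-posedness beyond~\eqref{eq:small} for the equations of~\cite{KLL}. To our knowledge this is the best available result on the variational problem.

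In this paper we replace these sufficient conditions by a characterization. We assume only that $A$ is coercive and $g<\infty$, and we attach a spectral radius $\varrho\in[0,g^2/2]$ to the pair $(A,G_1)$. We show that $\varrho<1$ holds if and only if the variational problem is well-posed and has positive semi-definite solutions for positive semi-definite data, and also if and only if \eqref{eq:spde} is solvable. If $G_1$ is multiplied by a factor $\sigma\ge0$, then well-posedness fails for the first time exactly at $\sigma=\varrho^{-1/2}$. In particular, the optimal constant in~\eqref{eq:small} is $\sqrt2$, and noise of lower order is admissible at any intensity.

The classical sufficient condition for solvability of \eqref{eq:spde} is the coercivity condition of Pardoux~\cite{Par} and Krylov and Rozovskii~\cite{KR}; see \cite{AV} for a recent account. We prove that it becomes necessary once one is allowed to pass to an equivalent inner product on $H$. We are not aware of an earlier converse of this kind.

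One would like to drop positivity from the characterization and say that the deterministic problem is well-posed exactly when the stochastic one is. We prove this for scalar second order equations with bounded measurable coefficients, where $\varrho$ turns out to be the stochastic parabolicity ratio. For constant coefficients, the necessity of parabolicity for the stochastic equation is well known, see~\cite{BV}. We also show that the statement is false in general, even for self-adjoint $A$ with compact inverse.

Several ideas are borrowed. Lyapunov operators and their spectral radii are standard in the theory of mean-square stability, see \cite{Damm} for matrices and \cite{Zab,DI} for Lyapunov equations in Hilbert spaces. A spectral radius condition also governs positive perturbations of semigroups on $L^1$, by work of Desch and Voigt~\cite{Voigt}. The use of positive semi-definiteness for the present problem goes back to~\cite{Kir}, and Lemma~\ref{lem:datko} adapts an argument of Datko~\cite{Datko}.

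Section~\ref{sec:spde} fixes the setting and defines $\varrho$. Section~\ref{sec:aux} contains the auxiliary results, among them the change of inner product in Proposition~\ref{prop:coercive}. The variational problem is derived in Section~\ref{sec:moment}. Section~\ref{sec:exuni} contains the characterization, Theorem~\ref{thm:main}, and the formula for the inf-sup constant, Theorem~\ref{thm:infsup}. Second order equations and the counterexample are the subject of Theorems~\ref{thm:pde} and~\ref{thm:counter} in Section~\ref{sec:positivity}. Section~\ref{sec:cov} transfers the results to the covariance.

\section{The stochastic partial differential equation}\label{sec:spde}

We begin with the assumptions on \eqref{eq:spde}, the notion of solution, and the number that will decide about well-posedness.

All Hilbert spaces are real and separable. Let $V\hookrightarrow H\cong H^*\hookrightarrow V^*$ be a Gelfand triple. We write $\ip{\cdot}{\cdot}$ both for the inner product of $H$ and for the dual pairing. Let $A\in\cL(V;V^*)$ be coercive, and equip $V$ with the equivalent Hilbert norm $\|v\|_V^2:=\ip{Av}{v}$. The operator $A$ need not be self-adjoint or have a compact inverse.

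With the domain $\cD(A)=\{v\in V: Av\in H\}$, the operator $-A$ generates an exponentially stable analytic semigroup $S$ on $H$, and $y=S(\cdot)h\in L^2(0,\infty;V)$ for $h\in H$, cf.~\cite{DL}. Let $P\in\cL(H)$ be self-adjoint with $PV\subset V$, so that $P\in\cL(V)$ by the closed graph theorem. Integrating the derivative of $e^{-\lambda t}\ip{Py}{y}$ gives, for $\lambda\ge0$,
\begin{equation}\label{eq:energyP}
 \ip{Ph}{h}=\int_0^\infty e^{-\lambda t}\bigl(2\ip{Ay}{Py}+\lambda\ip{Py}{y}\bigr)\,\rd t .
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
 \|h\|_H^2=\int_0^\infty e^{-\lambda t}\bigl(2\|y\|_V^2+\lambda\|y\|_H^2\bigr)\,\rd t .
\end{equation}

Let $L$ be a square-integrable, mean zero L\'evy process with values in a Hilbert space $U$. It is adapted to a filtration $(\cF_t)$, and $L(t)-L(s)$ is independent of $\cF_s$ for $t>s$. Let $Q$ be its covariance operator, $\cH:=Q^{1/2}U$, and let $(f_k)$ be an orthonormal basis of $\cH$ consisting of eigenvectors of $Q$. Then $L=\sum_k L_kf_k$ with uncorrelated real L\'evy processes $L_k$ of variance $t$. We use the stochastic integral $\int\Phi\,\rd L=\sum_k\int\Phi f_k\,\rd L_k$ and its It\^o isometry as in \cite[Chapter~8]{PZ}. The symbol $\cL_2$ stands for Hilbert--Schmidt operators.

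\begin{assumption}\label{ass}
The initial value $X_0\in L^2(\Omega;H)$ is $\cF_0$-measurable, and $G(v)=G_1(v)+G_2$ with $G_1\in\cL(V;\HS)$ and $G_2\in\HS$.
\end{assumption}

This assumption is in force throughout. We set $B_kv:=G_1(v)f_k$, so that $\sum_k\|B_kv\|_H^2\le g^2\|v\|_V^2$ with $g$ the norm in \eqref{eq:small}. Let $\cZ$ and $\cN$ be the subspaces of predictable processes in $L^2(\Omega\times\bbT;V)$ and $L^2(\Omega\times\bbT;\HS)$, respectively.

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{eq:spde} is a process $X\in\cZ$ such that, for almost every $t\in\bbT$,
\[
 X(t)=S(t)X_0+\int_0^tS(t-s)G(X(s))\,\rd L(s)\quad\text{almost surely}.
\]
\end{definition}

For $\lambda\ge0$ and self-adjoint $P\in\cL(H)$ define the self-adjoint operator $\Gamma_\lambda(P)$ by
\[
 \ip{\Gamma_\lambda(P)h}{h}:=\int_0^\infty e^{-\lambda t}\sum_k\ip{PB_kS(t)h}{B_kS(t)h}\,\rd t .
\]
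The map $\Gamma_\lambda$ is linear and order preserving, whence $\|\Gamma_\lambda^n\|=\|\Gamma_\lambda^n(I)\|$. By \eqref{eq:energy}, $\|\Gamma_\lambda\|\le g^2/2$. We write $r(M):=\lim_n\|M^n\|^{1/n}$ for the spectral radius of a bounded operator $M$.

\begin{definition}
The \emph{noise index} of $(A,G_1)$ is $\varrho:=\inf_{\lambda\ge0}r(\Gamma_\lambda)$.
\end{definition}

The index does not depend on $T$, and replacing $G_1$ by $\sigma G_1$ multiplies it by $\sigma^2$.

\section{Auxiliary results}\label{sec:aux}

In this section we introduce an operator $K$ which describes how the noise acts on second moments. We identify its spectral radius with $\varrho$, and we express the inequality $\varrho<1$ as a coercivity condition.

\subsection{Tensor product spaces}

For a Hilbert space $F$, let $F^{(\pi)}$ and $F^{(\varepsilon)}$ be the completed projective and injective tensor products of $F$ with itself. We use the following facts, see \cite{Ryan} and \cite[Section~3.1]{KLL}. A bounded bilinear map on $F\times F$ extends uniquely to a linear map on $F^{(\pi)}$ with the same norm. The dual of $F^{(\varepsilon)}$ is isometric to $(F')^{(\pi)}$. The space $F^{(\pi)}$ is the trace class of $F$, and $\tr(x\otimes y)=\ip{x}{y}_F$ is a functional of norm one.

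We write $u\ge0$, and call $u\in F^{(\pi)}$ \emph{nonnegative}, if $u$ is symmetric and positive semi-definite. Equivalently, $u=\sum_jx_j\otimes x_j$ with $\sum_j\|x_j\|_F^2<\infty$, and then $\|u\|=\tr u$. For $Y\in L^2(\Omega;F)$ the second moment $\Mom Y:=\bbE[Y\otimes Y]\in F^{(\pi)}$ is nonnegative with trace $\bbE\|Y\|_F^2$.

Let $\cX:=L^2(\bbT;V)$, $\cY:=\{v\in\cX\cap H^1(\bbT;V^*):v(T)=0\}$, and
\[
 \cB(x,v):=\int_0^T\ip{x(t)}{(-\partial_t+A^*)v(t)}\,\rd t,\qquad x\in\cX,\ v\in\cY .
\]
By Lions' theorem \cite[Chapter~XVIII]{DL}, $-\partial_t+A^*$ is an isomorphism from $\cY$ onto $L^2(\bbT;V^*)$. We use the equivalent norm
\[
 \|v\|_\cY:=\|(-\partial_t+A^*)v\|_{L^2(\bbT;V^*)} .
\]
Then $\bbB x:=\cB(x,\cdot)$ is an isometric isomorphism $\cX\to\cY'$, and $\bbB^{(\pi)}:=\bbB\otimes\bbB$ is an isometric isomorphism $\Xpi\to\Yd$. Both $\bbB^{(\pi)}$ and its inverse preserve nonnegativity.

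For $t\in\bbT$ and $h\in H$ define $R_th\in\cY'$ and $E_th\in\cX$ by
\[
 (R_th)(v):=\ip{h}{v(t)},\qquad (E_th)(s):=\mathbf 1_{\{s>t\}}S(s-t)h .
\]
Integration by parts shows that $\bbB E_t=R_t$. The map $t\mapsto E_th$ is continuous, and $\|E_th\|_\cX^2\le\frac12\|h\|_H^2$ by \eqref{eq:energy}.

\subsection{The second moment of the stochastic convolution}

For $\Phi\in\cN$ consider the $\cX$-valued stochastic integral
\[
 \cI\Phi:=\int_0^TE_t\Phi(t)\,\rd L(t).
\]
By the stochastic Fubini theorem \cite[Chapter~8]{PZ}, $\cI\Phi$ coincides almost everywhere with a predictable version of $s\mapsto\int_0^sS(s-t)\Phi(t)\,\rd L(t)$. Hence $\cI\in\cL(\cN;\cZ)$, and $X\in\cZ$ solves \eqref{eq:spde} if and only if
\begin{equation}\label{eq:fixed}
 X=E_0X_0+\cI G_2+\cJ X,\qquad\text{where }\cJ Z:=\cI(G_1(Z)).
\end{equation}
For $\Phi,\Psi\in L^2(\bbT;\HS)$ put
\[
 \Delta(\Phi,\Psi):=\sum_k\int_0^TE_t\Phi(t)f_k\otimes E_t\Psi(t)f_k\,\rd t\in\Xpi .
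\]
The Cauchy--Schwarz inequality gives $\|\Delta(\Phi,\Psi)\|\le\frac12\|\Phi\|\|\Psi\|$. Therefore
\begin{equation}\label{eq:K}
 K(x\otimes y):=\Delta(G_1(x),G_1(y))=\sum_k\int_0^TE_tB_kx(t)\otimes E_tB_ky(t)\,\rd t
\end{equation}
defines an operator $K\in\cL(\Xpi)$, and $K$ preserves nonnegativity.

\begin{lemma}\label{lem:ito}
Let $\Phi,\Psi\in\cN$, and let $Y\in L^2(\Omega;\cX)$ be $\cF_0$-measurable. Then $\bbE[\cI\Phi\otimes\cI\Psi]=\bbE\Delta(\Phi,\Psi)$ and $\bbE[Y\otimes\cI\Phi]=\bbE[\cI\Phi\otimes Y]=0$. In particular,
\begin{equation}\label{eq:JK}
 \bbE[\cJ Z_1\otimes\cJ Z_2]=K\,\bbE[Z_1\otimes Z_2],\qquad Z_1,Z_2\in\cZ .
\end{equation}
\end{lemma}

\begin{proof}
All expectations exist as Bochner integrals in $\Xpi$. It suffices to test the identities with the functionals $\ip{\cdot}{x}_\cX\otimes\ip{\cdot}{y}_\cX$, which separate the points of $\Xpi$. They then reduce to the polarized It\^o isometry and to $\bbE[\cI\Phi\,|\,\cF_0]=0$.
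\end{proof}

\begin{lemma}\label{lem:datko}
If $p$ is a polynomial with nonnegative coefficients, then
\begin{equation}\label{eq:normp}
 \|p(K)\|=\sup_{\|x\|_\cX=1}\tr p(K)(x\otimes x).
\end{equation}
Moreover, $r(K)<1$ if and only if
\[
 M:=\sup_{\|x\|_\cX=1}\sum_{n\ge0}\tr K^n(x\otimes x)<\infty,
\]
and in this case $\|(I-K)^{-1}\|=M$.
\end{lemma}

\begin{proof}
By \eqref{eq:JK}, $K^n(x\otimes y)=\bbE[\cJ^nx\otimes\cJ^ny]$ for $x,y\in\cX$. For $p(z)=\sum_np_nz^n$ it follows that
\[
 \|p(K)(x\otimes y)\|\le\sum_np_n\|\cJ^nx\|_\cZ\|\cJ^ny\|_\cZ
 \le\bigl(\tr p(K)(x\otimes x)\bigr)^{\frac12}\bigl(\tr p(K)(y\otimes y)\bigr)^{\frac12}.
\]
This proves \eqref{eq:normp}. If $r(K)<1$, applying \eqref{eq:normp} to the partial sums of the Neumann series gives $M=\|(I-K)^{-1}\|$.

Conversely, let $M<\infty$ and put $\psi(u):=\sum_{n\ge0}\tr K^nu$ for $u\ge0$. Writing $u=\sum_jx_j\otimes x_j$, we see that $\tr u\le\psi(u)\le M\tr u$. Hence
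\[
 \psi(Ku)=\psi(u)-\tr u\le(1-M^{-1})\psi(u).
\]
Iteration and \eqref{eq:normp} yield $\|K^n\|\le M(1-M^{-1})^n$, so $r(K)<1$.
\end{proof}

\subsection{The spectral radius}

For $h\in H$, $t\ge0$, and $n\ge0$ let
\[
 w_n(h,t):=\sum_{k_1,\dots,k_n}\int_{\tau_0+\dots+\tau_n\le t}\bigl\|S(\tau_n)B_{k_n}S(\tau_{n-1})\cdots B_{k_1}S(\tau_0)h\bigr\|_V^2\,\rd\tau,
\]
where all $\tau_j>0$. This function is nondecreasing and left-continuous in $t$, and
\[
 w_{n+1}(h,t)=\sum_k\int_0^tw_n(B_kS(\tau)h,t-\tau)\,\rd\tau .
\]
We claim that
\begin{align}
 \tr K^n(E_sh\otimes E_sh)&=w_n(h,T-s),\label{eq:w1}\\
 \tr K^{n+1}(x\otimes x)&=\sum_k\int_0^Tw_n(B_kx(s),T-s)\,\rd s.\label{eq:w2}
\end{align}
Indeed, \eqref{eq:w1} is clear for $n=0$. By \eqref{eq:K} it implies \eqref{eq:w2} for the same $n$, and \eqref{eq:w2} with $x=E_sh$ gives \eqref{eq:w1} for $n+1$.

\begin{proposition}\label{prop:radius}
For every $T>0$ we have $r(K)=\varrho$.
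\end{proposition}

\begin{proof}
Define the self-adjoint operator $\Theta_\lambda$ by $\ip{\Theta_\lambda h}{h}:=\int_0^\infty e^{-\lambda t}\|S(t)h\|_V^2\,\rd t$. Then $0\le\Theta_\lambda\le\frac12I$ and $\Gamma_\lambda(I)\le g^2\Theta_\lambda$. The number $\ip{\Gamma_\lambda^n(\Theta_\lambda)h}{h}$ is given by the expression defining $w_n$, integrated over all $\tau$ with the weight $e^{-\lambda(\tau_0+\dots+\tau_n)}$. Consequently,
\begin{equation}\label{eq:laplace}
 e^{-\lambda T}w_n(h,T)\le\ip{\Gamma_\lambda^n(\Theta_\lambda)h}{h}\le w_n(h,T)+e^{-\lambda T}\ip{\Gamma_0^n(\Theta_0)h}{h}.
\end{equation}
By \eqref{eq:normp}, \eqref{eq:w2}, and the first inequality, $\|K^{n+1}\|\le\frac12g^2e^{\lambda T}\|\Gamma_\lambda^n\|$. Hence $r(K)\le r(\Gamma_\lambda)$ for all $\lambda$. By the second inequality and \eqref{eq:w1},
\[
 \varrho^{n+1}\le\|\Gamma_\lambda^{n+1}(I)\|\le g^2\|\Gamma_\lambda^n(\Theta_\lambda)\|\le\tfrac12g^2\bigl(\|K^n\|+e^{-\lambda T}\|\Gamma_0^n\|\bigr).
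\]
Letting $\lambda\to\infty$, taking $n$-th roots, and letting $n\to\infty$ gives $\varrho\le r(K)$.
\end{proof}

\subsection{A change of the inner product}

We say that $(A,G_1)$ is \emph{coercive for an equivalent inner product} if there exist $p>0$, $\kappa\ge0$, and a self-adjoint $P\in\cL(H)$ with $P\ge pI$ and $PV\subset V$ such that
\begin{equation}\label{eq:coercive}
 2\ip{Av}{Pv}-\sum_k\ip{PB_kv}{B_kv}\ge\|v\|_V^2-\kappa\|v\|_H^2\qquad\forall v\in V .
\end{equation}
This is the coercivity condition of \cite{Par,KR} when $H$ carries the inner product $\ip{P\cdot}{\cdot}$. The inclusion $PV\subset V$ makes the form $\ip{A\cdot}{P\cdot}$ bounded on $V$, as that theory requires. There is no reason for the solution of the natural Lyapunov equation to have this property, so we regularize it.

\begin{proposition}\label{prop:coercive}
The pair $(A,G_1)$ is coercive for an equivalent inner product if and only if $\varrho<1$.
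\end{proposition}

\begin{proof}
Assume \eqref{eq:coercive} and take $\lambda=2\kappa/p$. By \eqref{eq:energyP} and \eqref{eq:energy},
\begin{align*}
 \ip{Ph}{h}-\ip{\Gamma_\lambda(P)h}{h}
 &\ge\int_0^\infty e^{-\lambda t}\bigl(\|y\|_V^2+\tfrac12p\lambda\|y\|_H^2\bigr)\,\rd t
 \ge\tfrac12\min\{1,p\}\|h\|_H^2 .
\end{align*}
Thus $\Gamma_\lambda(P)\le\vartheta P$ for some $\vartheta\in(0,1)$. It follows that $\Gamma_\lambda^n(I)\le p^{-1}\vartheta^nP$, and $\varrho<1$.

Conversely, fix $\lambda$ with $r(\Gamma_\lambda)<1$, and let $P_0:=\sum_{n\ge0}\Gamma_\lambda^n(I)$. Then $P_0=I+\Gamma_\lambda(P_0)\ge I$. Put $A_\lambda:=A+\lambda/2$, $S_\lambda(t):=e^{-\lambda t/2}S(t)$, $|v|^2:=\ip{A_\lambda v}{v}$, and
\[
 \mathfrak m(v):=2|v|^2+\sum_k\ip{P_0B_kv}{B_kv},\qquad v\in V.
\]
Both $|\cdot|$ and $\mathfrak m^{1/2}$ are equivalent Hilbert norms on $V$. Choose $c$ with $\mathfrak m(v)\le2c|v|^2$. By \eqref{eq:energy}, $\ip{P_0h}{h}=\int_0^\infty\mathfrak m(S_\lambda(t)h)\,\rd t$. Inserting $h=S_\lambda(s)v$ and differentiating at $s=0$, we obtain
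\begin{equation}\label{eq:lyap}
 2\ip{A_\lambda v}{P_0v}=\mathfrak m(v)\qquad\forall v\in\cD(A).
\end{equation}

Let $\delta:=1/(2c^2)$ and $P:=P_0(I+\delta P_0)^{-1}$, so that $(1+\delta)^{-1}I\le P\le P_0$. Fix $v\in V$ and set $y:=(I+\delta P_0)^{-1}v$ and $z:=Pv$. Then $v=y+\delta z$. For $\mu>0$ let $y_\mu:=\mu(\mu+A_\lambda)^{-1}y\in\cD(A)$. Since $y=y_\mu+\mu^{-1}A_\lambda y_\mu$, identity \eqref{eq:lyap} gives
\begin{equation}\label{eq:ymu}
\begin{split}
 \ip{A_\lambda y_\mu}{v}
 &=\ip{A_\lambda y_\mu}{(I+\delta P_0)y_\mu}+\mu^{-1}\ip{A_\lambda y_\mu}{(I+\delta P_0)A_\lambda y_\mu}\\
 &\ge|y_\mu|^2+\tfrac\delta2\mathfrak m(y_\mu).
\end{split}
\end{equation}
The left-hand side is at most $C|y_\mu||v|$, so $(y_\mu)$ is bounded in $V$. As $\mu\to\infty$ we have $y_\mu\to y$ in $H$. Hence $y\in V$, and $y_\mu\to y$ weakly in $V$. In particular $z=(v-y)/\delta\in V$, which proves $PV\subset V$.

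By weak lower semicontinuity, \eqref{eq:ymu} yields $\ip{A_\lambda y}{v}\ge|y|^2+\frac\delta2\mathfrak m(y)$, that is, $2\ip{A_\lambda y}{z}\ge\mathfrak m(y)$. Therefore
\[
 2\ip{A_\lambda v}{Pv}\ge\mathfrak m(y)+2\delta|z|^2 .
\]
On the other hand, by the triangle and Cauchy--Schwarz inequalities,
\[
 \mathfrak m(v)\le\bigl(\mathfrak m(y)^{1/2}+\delta\sqrt{2c}\,|z|\bigr)^2\le(1+c\delta)\bigl(\mathfrak m(y)+2\delta|z|^2\bigr).
\]
Combining the two estimates and using $c\delta\,\mathfrak m(v)\le|v|^2$ and $P\le P_0$, we arrive at
\[
 2\ip{A_\lambda v}{Pv}\ge(1-c\delta)\mathfrak m(v)\ge\mathfrak m(v)-|v|^2\ge\|v\|_V^2+\sum_k\ip{PB_kv}{B_kv}.
\]
This implies \eqref{eq:coercive} with $\kappa=\lambda\|P\|_{\cL(H)}$.
\end{proof}

\section{The second moment}\label{sec:moment}

We now state the variational problem of \cite{KLL} and verify that Assumption~\ref{ass} suffices for its derivation. Set $T_\delta(\Phi,\Psi):=\bbB^{(\pi)}\Delta(\Phi,\Psi)\in\Yd$, that is,
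\[
 T_\delta(\Phi,\Psi)(v_1\otimes v_2)=\sum_k\int_0^T\ip{\Phi(t)f_k}{v_1(t)}\ip{\Psi(t)f_k}{v_2(t)}\,\rd t .
\]
This is the diagonal trace term written $T_\delta((\Phi\otimes\Psi)q)$ in \cite{KLL}. Define the bounded bilinear form $\widetilde\cB^{(\pi)}$ on $\Xpi\times\Yeps$ by
\[
 \widetilde\cB^{(\pi)}(x_1\otimes x_2,v_1\otimes v_2):=\cB(x_1,v_1)\cB(x_2,v_2)-T_\delta(G_1(x_1),G_1(x_2))(v_1\otimes v_2).
\]
Given $f\in\Yd$, the problem is to find
\begin{equation}\label{eq:var}
 u\in\Xpi:\qquad\widetilde\cB^{(\pi)}(u,v)=f(v)\quad\forall v\in\Yeps .
\end{equation}
The operator $\Bt\colon\Xpi\to\Yd$ of the form satisfies
\begin{equation}\label{eq:factor}
 \Bt=\bbB^{(\pi)}(I-K).
\end{equation}
We call \eqref{eq:var} \emph{well-posed} if $\Bt$ is an isomorphism. Its inf-sup constant is
\[
 \gamma:=\inf_{u\ne0}\sup_{v\ne0}\frac{\widetilde\cB^{(\pi)}(u,v)}{\|u\|_{\Xpi}\|v\|_{\Yeps}}=\inf_{\|u\|=1}\|u-Ku\| .
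\]

\begin{theorem}\label{thm:moment}
Let $X$ be a solution to \eqref{eq:spde}. Then $m:=\bbE X=E_0\bbE X_0$, and $\Mom X\in\Xpi$ is a nonnegative solution to \eqref{eq:var} with
\[
 f=(R_0\otimes R_0)\Mom X_0+T_\delta(G_1(m),G_2)+T_\delta(G_2,G_1(m))+T_\delta(G_2,G_2).
\]
\end{theorem}

\begin{proof}
We have $X=E_0X_0+\cI(G(X))$. Taking expectations gives the formula for $m$. By Lemma~\ref{lem:ito},
\[
 \Mom X=(E_0\otimes E_0)\Mom X_0+\bbE\Delta(G(X),G(X)).
\]
Expand the last term by bilinearity, note that $\bbE\Delta(G_1(X),G_1(X))=K\Mom X$, and apply $\bbB^{(\pi)}$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exuni}

With these preparations we can prove the characterization announced in the introduction. Afterwards we compute the inf-sup constant and derive explicit bounds.

\begin{theorem}\label{thm:main}
Let $G_1\in\cL(V;\HS)$ and $T>0$. The following are equivalent.
\begin{enumerate}
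\item\label{m1} $\varrho<1$.
\item\label{m2} The pair $(A,G_1)$ is coercive for an equivalent inner product.
\item\label{m3} For all $X_0$ and $G_2$ as in Assumption~\ref{ass}, \eqref{eq:spde} has a unique solution.
\item\label{m4} For $G_2=0$ and every deterministic $X_0=h\in H$, \eqref{eq:spde} has a solution.
\item\label{m5} Problem \eqref{eq:var} is well-posed, and $u\ge0$ whenever $f\ge0$.
\item\label{m6} For every $h\in H$, \eqref{eq:var} with $f=R_0h\otimes R_0h$ has a solution $u\ge0$.
\item\label{m7} For every $\sigma\in[0,1]$, \eqref{eq:var} with $\sigma G_1$ in place of $G_1$ is well-posed.
\end{enumerate}
Moreover, the problem with $\sigma G_1$ in place of $G_1$ is well-posed if $\sigma^2\varrho<1$, and it is not well-posed if $\sigma^2\varrho=1$.
\end{theorem}

\begin{proof}
The equivalence of \eqref{m1} and \eqref{m2} is Proposition~\ref{prop:coercive}.

Assume \eqref{m1}. Then $r(K)<1$ by Proposition~\ref{prop:radius}. By \eqref{eq:JK},
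\[
 \|\cJ^nZ\|_\cZ^2=\tr K^n\Mom Z\le\|K^n\|\|Z\|_\cZ^2 .
\]
So $I-\cJ$ is invertible on $\cZ$, and \eqref{m3} follows from \eqref{eq:fixed}. The operator $(I-K)^{-1}=\sum_nK^n$ preserves nonnegativity, so \eqref{m5} follows from \eqref{eq:factor}. Replacing $G_1$ by $\sigma G_1$ replaces $K$ by $\sigma^2K$. This gives \eqref{m7} and, more generally, well-posedness whenever $\sigma^2\varrho<1$.

Clearly \eqref{m3} implies \eqref{m4}, and \eqref{m5} implies \eqref{m6}. By Theorem~\ref{thm:moment}, \eqref{m4} implies \eqref{m6}.

Assume \eqref{m6}. For $h\in H$ there is $u\ge0$ with $u=E_0h\otimes E_0h+Ku$. Iterating,
\[
 u=\sum_{n<N}K^n(E_0h\otimes E_0h)+K^Nu,\qquad K^Nu\ge0 .
\]
Taking traces and using \eqref{eq:w1}, we find $\sum_{n\ge0}w_n(h,T)\le\tr u<\infty$. The square roots of the partial sums of this series are continuous seminorms on $H$. By the uniform boundedness principle, $\sum_nw_n(h,T)\le C\|h\|_H^2$. Now \eqref{eq:w2} gives
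\[
 \sum_{n\ge0}\tr K^n(x\otimes x)\le(1+Cg^2)\|x\|_\cX^2,
\]
and \eqref{m1} follows from Lemma~\ref{lem:datko} and Proposition~\ref{prop:radius}.

Finally, let $\varrho>0$ and suppose that $I-\varrho^{-1}K$ is invertible. By continuity of inversion, $\|(I-sK)^{-1}\|\le C$ for all $s<\varrho^{-1}$ close to $\varrho^{-1}$. For these $s$ the Neumann series converges, so $\sum_ns^n\tr K^n(x\otimes x)\le C\|x\|_\cX^2$. By monotone convergence the same holds for $s=\varrho^{-1}$. Lemma~\ref{lem:datko}, applied to $\varrho^{-1/2}G_1$, gives $r(\varrho^{-1}K)<1$, which contradicts Proposition~\ref{prop:radius}. Thus the problem is not well-posed if $\sigma^2\varrho=1$. In particular, \eqref{m7} implies \eqref{m1}.
\end{proof}

If $\varrho<1$, we denote by $X^h$ the solution to \eqref{eq:spde} with $G_2=0$ and $X_0=h\in H$.

\begin{theorem}\label{thm:infsup}
If $\varrho<1$, then
\[
 \gamma^{-1}=\|\Bt^{-1}\|=1+\sup_{\|v\|_V=1}\sum_k\bbE\int_0^T\|X^{B_kv}(t)\|_V^2\,\rd t .
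\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:moment} and \eqref{eq:w1},
\begin{equation}\label{eq:Xh}
 \|X^h\|_\cZ^2=\tr(I-K)^{-1}(E_0h\otimes E_0h)=\sum_{n\ge0}w_n(h,T).
\end{equation}
By \eqref{eq:factor}, Lemma~\ref{lem:datko}, and \eqref{eq:w2},
\[
 \|\Bt^{-1}\|=1+\sup_{\|x\|_\cX=1}\int_0^T\sum_{k}\sum_{n\ge0}w_n(B_kx(s),T-s)\,\rd s .
\]
The upper bound follows because $w_n(h,t)$ is quadratic in $h$ and nondecreasing in $t$. For the lower bound let $\|v\|_V=1$ and $x=\epsilon^{-1/2}\mathbf 1_{[0,\epsilon]}v$. The integral is then at least $\sum_{k,n}w_n(B_kv,T-\epsilon)$, which increases to $\sum_k\|X^{B_kv}\|_\cZ^2$ as $\epsilon\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Suppose that $\theta,\kappa\ge0$ and
\begin{equation}\label{eq:parabolic}
 \|G_1(v)\|_{\HS}^2\le\theta\|v\|_V^2+\kappa\|v\|_H^2\qquad\forall v\in V.
\end{equation}
Then $\varrho\le\theta/2$. If $\theta<2$, then \eqref{eq:var} is well-posed and
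\[
 \gamma^{-1}\le1+\frac{g^2e^{\kappa T}}{2-\theta}.
\]
In particular, $g<\sqrt2$ implies well-posedness with $\gamma\ge1-g^2/2$.
\end{corollary}

\begin{proof}
If $\theta'>\theta$ and $\theta'\lambda\ge2\kappa$, then $\Gamma_\lambda(I)\le\frac12\theta'I$ by \eqref{eq:energy}. Hence $\varrho\le\theta/2$. Let $\theta<2$. Then \eqref{eq:energy} with $\lambda=\kappa$ gives $(2-\theta)\Theta_\kappa\le I-\Gamma_\kappa(I)$. Applying $\Gamma_\kappa^n$ and summing over $n$, we get $(2-\theta)\sum_n\Gamma_\kappa^n(\Theta_\kappa)\le I$. By \eqref{eq:laplace} and \eqref{eq:Xh}, $\|X^h\|_\cZ^2\le e^{\kappa T}(2-\theta)^{-1}\|h\|_H^2$, and Theorem~\ref{thm:infsup} applies. For the last claim take $\theta=g^2$ and $\kappa=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $A$ be self-adjoint and unbounded with compact inverse, as in \cite{KLL}.

(a) If $G_1$ is bounded on $H$, as in \cite[Assumption~2.1]{KLL}, or merely on $\cD(A^{s/2})$ for some $s<1$, then \eqref{eq:parabolic} holds for every $\theta>0$ by interpolation. So $\varrho=0$. Moreover, $\|v\|_\cY^2$ is the squared norm used in \cite{KLL} plus $\|v(0)\|_H^2$. Our lower bounds on $\gamma$ therefore hold for that norm too.

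(b) The last claim of Corollary~\ref{cor:explicit} is optimal. Let $B_1=gA^{1/2}$ and $B_k=0$ otherwise. If $Av=\alpha v$ and $\|v\|_V=1$, then $\Gamma_\lambda(I)=g^2A(\lambda+2A)^{-1}$, and more generally $\Gamma_\lambda^n(I)v=\bigl(g^2\alpha/(\lambda+2\alpha)\bigr)^nv$. Thus $\varrho=g^2/2$, and \eqref{eq:var} is not well-posed for $g=\sqrt2$. For $g<\sqrt2$ we have $\|X^{B_1v}\|_\cZ^2=g^2\alpha\int_0^Te^{(g^2-2)\alpha t}\,\rd t$, which tends to $g^2/(2-g^2)$ as $\alpha\to\infty$. Hence $\gamma=1-g^2/2$.

(c) Condition \eqref{eq:parabolic} with $\theta<2$ is not necessary. On $H\times H$ take the operator $\diag(A,A)$ and the single noise coefficient $B_1(v_1,v_2)=(0,gA^{1/2}v_1)$. Then $\Gamma_\lambda^2=0$, so $\varrho=0$, whereas \eqref{eq:parabolic} forces $\theta\ge g^2$.
\end{remark}

\section{The role of positivity}\label{sec:positivity}

Conditions \eqref{m5} and \eqref{m7} of Theorem~\ref{thm:main} each ask for more than well-posedness of \eqref{eq:var}. In this section we show that the extra requirement can be omitted for scalar second order equations, but not in general.

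\subsection{Second order equations}

We first show that approximate joint eigenvectors of $A$ and the $B_k$ can destroy the inf-sup condition. Operators are extended to complexified spaces by linearity, and $\|x+\ri y\|^2:=\|x\|^2+\|y\|^2$.

\begin{lemma}\label{lem:quasi}
Suppose that there are $\phi_j\in V+\ri V$ with $\|\phi_j\|_V=1$, positive numbers $\alpha_j\to\infty$, and complex sequences $\beta_j=(\beta_{jk})_k\in\ell^2$ such that
\[
 \|A\phi_j-\alpha_j\phi_j\|_{V^*}^2+\sum_k\|B_k\phi_j-\beta_{jk}\phi_j\|_H^2\to0,\qquad\liminf_{j\to\infty}\frac{\|\beta_j\|_{\ell^2}^2}{\alpha_j}\ge2 .
\]
Then $\gamma=0$.
\end{lemma}

\begin{proof}
We suppress the index $j$. Let $\zeta$ be the predictable version of the solution to the scalar equation $\rd\zeta+\alpha\zeta\,\rd t=\zeta\sum_k\beta_k\,\rd L_k$, $\zeta(0)=1$. The It\^o isometry gives $\bbE|\zeta(t)|^2=e^{(\|\beta\|^2-2\alpha)t}$. Put $Z:=\zeta\phi$ and $N:=\|Z\|_\cZ=\|\zeta\|_{L^2(\Omega\times\bbT)}$. By Fatou's lemma,
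\[
 \alpha N^2=\int_0^{\alpha T}e^{(\|\beta\|^2/\alpha-2)s}\,\rd s\to\infty .
\]
Testing $A\phi-\alpha\phi$ with $\bar\phi$ shows that $\alpha\|\phi\|_H^2\to1$. Hence $\|\phi\|_H=o(N)$.

For $v\in\cY$ the function $\ip{\phi}{v(\cdot)}$ belongs to $H^1(\bbT)$ and vanishes at $T$. Integration by parts gives
\[
 \cB(Z,v)=\ip{\phi}{v(0)}+\int_0^T\zeta\ip{A\phi-\alpha\phi}{v}\,\rd t+\sum_k\int_0^T\zeta\ip{\beta_k\phi}{v}\,\rd L_k .
\]
Define $\Phi$ by $\Phi f_k:=\zeta(\beta_k\phi-B_k\phi)$. Since $L^2(\bbT;V^*)\hookrightarrow\cY'$, we may write
\[
 Z-\cJ Z=E_0\phi+\bbB^{-1}\bigl(\zeta(A\phi-\alpha\phi)\bigr)+\cI\Phi .
\]
Each term on the right is $o(N)$ in $L^2(\Omega;\cX)$. Let $Z_1$ and $Z_2$ be the real and imaginary parts of $Z$, and let $u:=\Mom Z_1+\Mom Z_2$. Then $\|u\|=N^2$, while \eqref{eq:JK} gives
\[
 \|u-Ku\|\le\sum_{l=1}^2\bigl\|\bbE[(Z_l-\cJ Z_l)\otimes Z_l+\cJ Z_l\otimes(Z_l-\cJ Z_l)]\bigr\|=o(N^2).\qedhere
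\]
\end{proof}

Let $D\subset\bbR^d$ be a nonempty bounded open set, $H=L^2(D)$, $V=H_0^1(D)$, and
\begin{equation}\label{eq:pde}
 Av=-\dv(a\nabla v),\qquad B_kv=b_k\cdot\nabla v+c_kv .
\end{equation}
Here $a\in L^\infty(D;\bbR^{d\times d})$ is uniformly elliptic, $b=(b_k)\in L^\infty(D;\ell^2(\bbR^d))$, and $(c_k)\in L^\infty(D;\ell^2)$. Define
\[
 \theta(x):=\max_{|\xi|=1}\frac{\sum_k(b_k(x)\cdot\xi)^2}{a(x)\xi\cdot\xi},\qquad\theta_*:=\esssup_{x\in D}\theta(x).
\]
The inequality $\theta_*<2$ is the stochastic parabolicity condition.

\begin{theorem}\label{thm:pde}
For the operators \eqref{eq:pde} we have $\varrho=\theta_*/2$. Each of the following is equivalent to $\theta_*<2$: the inf-sup constant $\gamma$ is positive; problem \eqref{eq:var} is well-posed; equation \eqref{eq:spde} has a solution for all data.
\end{theorem}

\begin{proof}
By Young's inequality, \eqref{eq:parabolic} holds for every $\theta>\theta_*$ with a suitable $\kappa$. Hence $\varrho\le\theta_*/2$. It suffices to show that $\theta_*\ge2$ implies $\gamma=0$. Indeed, for $\theta_*>0$ we can apply this to $\sigma G_1$ with $\sigma^2=2/\theta_*$ and obtain $\sigma^2\varrho\ge1$. So $\varrho=\theta_*/2$, and the equivalences follow from Theorem~\ref{thm:main}.

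Let $\theta_*\ge2$ and $\epsilon>0$. Choose a Lebesgue point $x_0$ of $(a,b)$ with $\theta(x_0)>2-\epsilon$, and a unit vector $\xi$ at which the maximum in $\theta(x_0)$ is attained. Write $a_0:=a(x_0)$. A bump function concentrated near $x_0$ provides a real $\chi\in C_c^\infty(D)$ with $\|\chi\|_{L^2}=1$ and
\[
 \|(a-a_0)\chi\|_{L^2}+\|(b-b(x_0))\chi\|_{L^2}\le\epsilon .
\]
For $\nu>0$ put $e_\nu(x):=e^{\ri\nu\xi\cdot x}$ and
\[
 \phi:=\nu^{-1}\chi e_\nu,\qquad\alpha:=\nu^2a_0\xi\cdot\xi,\qquad\beta_k:=\ri\nu\,b_k(x_0)\cdot\xi .
\]
Then $\|\beta\|^2/\alpha=\theta(x_0)$. As $\nu\to\infty$, we have $\phi\to0$ and $\nabla\phi-\ri\xi\chi e_\nu\to0$ in $L^2$. For large $\nu$, the norm $\|\phi\|_V$ is therefore bounded below by a positive constant independent of $\epsilon$, and
\[
 \Bigl(\sum_k\|B_k\phi-\beta_k\phi\|_H^2\Bigr)^{1/2}\le\epsilon+o(1).
\]
Likewise $a\nabla\phi=\ri a_0\xi\chi e_\nu+F$ with $\|F\|_{L^2}\le\epsilon+o(1)$, and thus
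\[
 A\phi-\alpha\phi=-\ri(a_0\xi\cdot\nabla\chi)e_\nu-\dv F .
\]
The first term on the right tends to zero weakly in $L^2(D)$, hence strongly in $V^*$ by Rellich's theorem. So $\|A\phi-\alpha\phi\|_{V^*}\le C\epsilon+o(1)$ with $C$ independent of $\epsilon$. Take $\epsilon=1/j$, choose $\nu=\nu_j$ large enough, and normalize $\phi$. Lemma~\ref{lem:quasi} then gives $\gamma=0$.
\end{proof}

\subsection{A well-posed problem without a stochastic solution}

The example consists of two chains of modes. In the first, the noise moves variance toward high frequencies so strongly that the stochastic equation cannot be solved. In the second, it moves variance in from high frequencies, which on its own causes non-uniqueness in the deterministic problem. When the second chain feeds into the first, the two defects cancel.

\begin{theorem}\label{thm:counter}
Let $\dim\cH=\infty$. There exist a self-adjoint, positive definite operator $A$ with compact inverse and $G_1\in\cL(V;\HS)$ such that \eqref{eq:var} is well-posed for every $T>0$, but $\varrho\ge2$.

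Consequently, for every $T>0$ there is $h\in H$ such that \eqref{eq:spde} with $X_0=h$ and $G_2=0$ has no solution, and the unique solution to \eqref{eq:var} with $f=R_0h\otimes R_0h$ is not nonnegative.
\end{theorem}

\begin{proof}
\emph{Step 1: The operators.} On sequences indexed by $n\ge0$, with unit vectors $e_n$, define
\[
 \sU e_n=e_{n+1},\qquad\sD e_{n+1}=e_n,\quad\sD e_0=0,\qquad\Lambda e_n=4^ne_n .
\]
Let $\Pi$ be the coordinate projection onto $e_0$. Then
\begin{equation}\label{eq:rules}
 \sD\sU=I,\qquad\sU\sD=I-\Pi,\qquad\sD\Pi=0,\qquad\Lambda\sD=\tfrac14\sD\Lambda .
\end{equation}
On sequences indexed by $J:=\{1,2\}\times\mathbb N_0$, with unit vectors $e_j$, consider
\[
 \sa=\diag(a_j):=\begin{pmatrix}\Lambda&0\\0&2\Lambda\end{pmatrix},\qquad
 \sN=(N_{ij}):=\begin{pmatrix}2\sU&I+\sU\\0&2\sD\end{pmatrix}.
\]
Let $H:=\ell^2(J)$ and $A:=\frac12\sa$, so that $\|v\|_V^2=\frac12\sum_ja_jv_j^2$. Index the basis $(f_k)$ by the pairs $(i,j)\in J\times J$, and set
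\[
 B_{ij}v:=\sqrt{N_{ij}a_j}\,v_j\,e_i .
\]
The entries of $\sN$ are nonnegative and its column sums are at most $4$. Hence $\sum_{i,j}\|B_{ij}v\|_H^2\le8\|v\|_V^2$, and $G_1\in\cL(V;\HS)$.

\emph{Step 2: The index.} Since $S(t)e_j=e^{-a_jt/2}e_j$,
\[
 \ip{\Gamma_\lambda(P)e_j}{e_j}=\frac{a_j}{\lambda+a_j}\sum_iN_{ij}\ip{Pe_i}{e_i}.
\]
The only nonzero entry in column $(1,l)$ of $\sN$ is a $2$ in row $(1,l+1)$. Thus
\[
 \ip{\Gamma_\lambda^n(I)e_{(1,l)}}{e_{(1,l)}}=\prod_{s=l}^{l+n-1}\frac{2\cdot4^s}{\lambda+4^s}\to2^n\qquad(l\to\infty),
\]
and $\varrho\ge2$.

\emph{Step 3: Reduction to a system in $\ell^1$.} Let $\mathcal E:=L^1(\bbT;\ell^1(J))$. Define bounded operators $\Xi\colon\Xpi\to\mathcal E$ and $\Upsilon\colon\mathcal E\to\Xpi$ by
\[
 \Xi(x\otimes y)(t):=\sN\sa\,\bigl(x_j(t)y_j(t)\bigr)_{j\in J},\qquad
 \Upsilon\varphi:=\sum_i\int_0^T\varphi_i(t)\,E_te_i\otimes E_te_i\,\rd t .
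\]
By \eqref{eq:K}, $K=\Upsilon\Xi$. If $I-\Xi\Upsilon$ is invertible, then so is $I-K$, with inverse $I+\Upsilon(I-\Xi\Upsilon)^{-1}\Xi$.

Let $\cW$ be the Banach space of all $c\in W^{1,1}(\bbT;\ell^1(J))$ with $c(0)=0$ and $\sa c\in\mathcal E$. Let $\mathsf d=\diag(d_j)$, where $d_j/a_j$ lies between two positive constants. The solution to $c_j'+d_jc_j=\varphi_j$, $c_j(0)=0$, satisfies
\begin{equation}\label{eq:L1}
 \|d_jc_j\|_{L^1(\bbT)}\le\|\varphi_j\|_{L^1(\bbT)} .
\end{equation}
Hence $\partial_t+\mathsf d\colon\cW\to\mathcal E$ is an isomorphism. We have
\[
 \Xi(E_te_i\otimes E_te_i)(s)=\mathbf 1_{\{s>t\}}e^{-a_i(s-t)}\sN\sa e_i ,
\]
so $\Xi\Upsilon=\sN\sa(\partial_t+\sa)^{-1}$. Therefore $I-\Xi\Upsilon=(\partial_t+\sM)(\partial_t+\sa)^{-1}$, where
\[
 \sM:=(I-\sN)\sa=\begin{pmatrix}I-2\sU&-2(I+\sU)\\0&2I-4\sD\end{pmatrix}\Lambda
\]
and $\Lambda$ acts on both components. It remains to prove that $\partial_t+\sM\colon\cW\to\mathcal E$ is an isomorphism.

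\emph{Step 4: A similarity transformation.} Put
\[
 \sW:=\begin{pmatrix}I&0\\2\sD-I&I\end{pmatrix},\qquad
 \sM_0:=\begin{pmatrix}2I+\Pi-\sD&-2(I+\sU)\\\Pi&4I-2\sU\end{pmatrix}\Lambda .
\]
By \eqref{eq:rules}, $\Lambda(2\sD-I)=(\frac12\sD-I)\Lambda$. The inverse of $\sW$ is obtained by changing the sign of the lower left entry. It follows that $\sW$ is an automorphism of both $\mathcal E$ and $\cW$. Multiplying out with \eqref{eq:rules}, we find
\[
 \sM\sW=\begin{pmatrix}2I+\Pi-\sD&-2(I+\sU)\\-2I+5\sD-2\sD^2&2I-4\sD\end{pmatrix}\Lambda=\sW\sM_0 .
\]
Thus $\partial_t+\sM=\sW(\partial_t+\sM_0)\sW^{-1}$. Next, $\sM_0=(I-\sN_0)\mathsf d$ with
\[
 \mathsf d:=\begin{pmatrix}(2I+\Pi)\Lambda&0\\0&4\Lambda\end{pmatrix},\qquad
 \sN_0:=\begin{pmatrix}\frac12\sD&\frac12(I+\sU)\\-\frac13\Pi&\frac12\sU\end{pmatrix}.
\]
Equip $\ell^1(J)$ with the equivalent norm $\|(c^1,c^2)\|:=2\|c^1\|_{\ell^1}+5\|c^2\|_{\ell^1}$. The ratio $\|\sN_0e_j\|/\|e_j\|$ equals $5/6$ for $j=(1,0)$, equals $1/2$ for $j=(1,n)$ with $n\ge1$, and equals $9/10$ for $j=(2,n)$. So $\|\sN_0\|=9/10$. By \eqref{eq:L1}, $\mathsf d(\partial_t+\mathsf d)^{-1}$ has norm at most one on $\mathcal E$. Hence
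\[
 \partial_t+\sM_0=\bigl(I-\sN_0\,\mathsf d(\partial_t+\mathsf d)^{-1}\bigr)(\partial_t+\mathsf d)
\]
is an isomorphism, and \eqref{eq:var} is well-posed.

Since $\varrho\ge2$, condition \eqref{m6} of Theorem~\ref{thm:main} fails for some $h$. For this $h$, Theorem~\ref{thm:moment} shows that \eqref{eq:spde} has no solution.
\end{proof}

Thus $\varrho$ does not decide whether $\Bt$ is invertible when $\varrho>1$, and we give no general criterion for that range. By Theorem~\ref{thm:main}, however, an inverse in that range can never represent second moments for all initial values.

\section{The covariance}\label{sec:cov}

It remains to record what the results mean for $\cov(X):=\Mom(X-\bbE X)$. The following theorem extends \cite[Theorem~6.1]{KLL} to the full range in which \eqref{eq:spde} is solvable for all data.

\begin{theorem}
Let $\varrho<1$, let $X$ be the solution to \eqref{eq:spde}, and let $m=E_0\bbE X_0$. Then $\cov(X)$ is the unique solution to \eqref{eq:var} with
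\[
 f=(R_0\otimes R_0)\cov(X_0)+T_\delta(G(m),G(m)).
\]
With $\gamma$ as in Theorem~\ref{thm:infsup},
\[
 \|\cov(X)\|_{\Xpi}\le\frac1{2\gamma}\Bigl(\bbE\|X_0-\bbE X_0\|_H^2+\int_0^T\|G(m(t))\|_{\HS}^2\,\rd t\Bigr).
\]
\end{theorem}

\begin{proof}
The centered process $Y:=X-m$ satisfies $Y=E_0(X_0-\bbE X_0)+\cI\bigl(G_1(Y)+G(m)\bigr)$. Since $\bbE Y=0$, the mixed terms vanish in Lemma~\ref{lem:ito}, and
\[
 \cov(X)=(E_0\otimes E_0)\cov(X_0)+K\cov(X)+\Delta(G(m),G(m)).
\]
Applying $\bbB^{(\pi)}$ gives the equation, and uniqueness follows from Theorem~\ref{thm:main}. The estimate follows from $\|(I-K)^{-1}\|=\gamma^{-1}$, $\|E_0\|^2\le\frac12$, and $\|\Delta(\Phi,\Phi)\|\le\frac12\|\Phi\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

\bibitem{BV} Z.~Brze\'zniak and M.~Veraar, \emph{Is the stochastic parabolicity condition dependent on $p$ and $q$?}, Electron. J. Probab., 17 (2012), no.~56, pp.~1--24.

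\bibitem{DI} G.~Da Prato and A.~Ichikawa, \emph{Stability and quadratic control for linear stochastic equations with unbounded coefficients}, Boll. Un. Mat. Ital. B (6), 4 (1985), pp.~987--1001.

\bibitem{Damm} T.~Damm, \emph{Rational Matrix Equations in Stochastic Control}, Springer, 2004.

\bibitem{Datko} R.~Datko, \emph{Extending a theorem of A.~M.~Liapunov to Hilbert space}, J. Math. Anal. Appl., 32 (1970), pp.~610--616.

\bibitem{DL} R.~Dautray and J.-L.~Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology, Vol.~5}, Springer, 1992.

\bibitem{Kir} K.~Kirchner, \emph{Numerical methods for the deterministic second moment equation of parabolic stochastic PDEs}, Math. Comp., 89 (2020), pp.~2801--2845; arXiv:1611.02164.

\bibitem{KLL} K.~Kirchner, A.~Lang, and S.~Larsson, \emph{Covariance structure of parabolic stochastic partial differential equations with multiplicative L\'evy noise}, J. Differential Equations, 262 (2017), pp.~5896--5927; arXiv:1506.00624.

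\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math., 16 (1981), pp.~1233--1277.

\bibitem{LLS} A.~Lang, S.~Larsson, and Ch.~Schwab, \emph{Covariance structure of parabolic stochastic partial differential equations}, Stoch. Partial Differ. Equ. Anal. Comput., 1 (2013), pp.~351--364.

\bibitem{Par} E.~Pardoux, \emph{Stochastic partial differential equations and filtering of diffusion processes}, Stochastics, 3 (1979), pp.~127--167.

\bibitem{PZ} S.~Peszat and J.~Zabczyk, \emph{Stochastic Partial Differential Equations with L\'evy Noise}, Cambridge University Press, 2007.

\bibitem{Ryan} R.~A.~Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

\bibitem{Voigt} J.~Voigt, \emph{On resolvent positive operators and positive $C_0$-semigroups on $AL$-spaces}, Semigroup Forum, 38 (1989), pp.~263--266.

\bibitem{Zab} J.~Zabczyk, \emph{On the stability of infinite-dimensional linear stochastic systems}, Banach Center Publ., 5 (1979), pp.~273--281.

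\end{thebibliography}

\end{document}
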